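\documentclass[conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\allowdisplaybreaks

\begin{document}
\title{The Degrees of Freedom Region of Three-Cell Bursty Interference Channels with Output and State Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Three transmitter--receiver pairs share $M$ fast fading subcarriers. Interference on each subcarrier is switched by a Bernoulli($p$) state, with arbitrary dependence across subcarriers. Each transmitter learns the past states, the past gains and the past outputs of its own receiver. We determine the whole generalized degrees of freedom region in two cases: for every $p$ when the cross links are no stronger than the direct links, and for all interference strengths when $p=1$. In particular, the three-user interference channel with Shannon feedback has exactly $4/3$ degrees of freedom. The best earlier bounds were $6/5$ and $3/2$. The inner bounds send fresh symbols inside the slots that repair earlier interference. The outer bounds hold for all codes, linear or not. They combine a multiscale description of what an interfered receiver learns with a two-step resampling of the messages.
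\end{abstract}

\section{Introduction}\label{sec:intro}
A base station rarely knows whether its next transmission will meet interference, or through which channel gains. It finds out afterwards, from feedback. The basic question is how much of the rate lost to interference this late information can recover.

For two cells the question has good answers. Suh and Tse \cite{ST} approximated the feedback capacity of the static Gaussian interference channel. Bursty interference was modeled in \cite{KPV} and combined with feedback in \cite{WSDV}. Mishra, Wang and Diggavi \cite{MWD}, whose work is our starting point, treated many subcarriers with dependent interference states and found the symmetric generalized degrees of freedom (GDoF). Two-user fading channels with output and state feedback, a combination known as \emph{Shannon feedback}, were studied in \cite{TMPS,VV,SKD}.

A third cell changes the problem, because each receiver now hears a mixture of two interferers. If the gains are known in advance, the mixture can be aligned \cite{CJ08,MTP}. If they are learned only afterwards, the optimum was unknown even without burstiness. Following Maddah-Ali and Tse \cite{MAT}, it was shown that three users can achieve $9/8$ \cite{MJS} and $36/31$ \cite{AGK1} degrees of freedom (DoF) with past gains alone. With Shannon feedback, the best scheme we know of achieves $6/5$ \cite{AGK2}. The best outer bound we know of is $3/2$ \cite{CJ09}, which holds even when the gains are known in advance. Lashgari, Avestimehr and Suh \cite{LAS} proved a bound of $9/7$, but only for linear schemes without output feedback. We close the gap for Shannon feedback. The following example shows where the gain comes from.

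\paragraph*{Toy example}
Take one subcarrier with interference always present, and ignore noise. Receiver $Rx_k$ observes $y_k=g_{kk}x_k+v_k$, where $v_k=\sum_{i\ne k}g_{ki}x_i$. After the slot, transmitter $Tx_k$ knows $x_k$, $v_k$ and the gains. For distinct users $i,k,m$, consider the \emph{pair symbol}
\begin{equation}\label{eq:pair}
\sigma_{ik}=g_{im}g_{ki}x_i+g_{km}g_{ik}x_k+g_{im}g_{km}x_m
=g_{km}v_i+g_{im}g_{ki}x_i=g_{im}v_k+g_{km}g_{ik}x_k .
\end{equation}
Both $Tx_i$ and $Tx_k$ can compute it. It lets $Rx_i$ separate $x_i$ from $v_i$, and it lets $Rx_k$ separate $x_k$ from $v_k$.

In slot 1, the transmitters send fresh symbols $a_1,b,c$. In slot 2, $Tx_1$ sends a second fresh symbol $a_2$, while $Tx_2$ and $Tx_3$ send $\sigma_{12}[1]$ and $\sigma_{13}[1]$. Now $Tx_1$ knows all three inputs of slot 2, so \emph{all} transmitters know $\sigma_{23}[2]$. They send it in slot 3.

With this symbol, $Rx_2$ extracts $\sigma_{12}[1]$ from slot 2 and then $b$ from slot 1. In the same way $Rx_3$ gets $c$. Finally, $Rx_1$ eliminates $a_2$ between slots 2 and 3. This leaves a second equation in $(a_1,v_1[1])$, so it decodes $a_1$ and then $a_2$. Four symbols have been delivered in three slots.

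\medskip
We prove that no code does better, and we extend both the scheme and the converse to bursty multicarrier channels. Our contributions are the following.
\begin{itemize}
\item We give outer bounds for all interference strengths and every burstiness level. They include a new three-user inequality.
\item We show that these bounds are the exact GDoF region when no cross link is stronger than the direct links, and also when interference is always present.
\end{itemize}
When $0<p<1$ and some subcarrier has strong interference, we prove only the outer bounds.

Several ingredients come from earlier work. A subset entropy inequality \cite{MT} handles dependent states, as in \cite{MWD}. Lemma~\ref{lem:scale} replaces, for arbitrary codes, the division of slots into predictable and unpredictable ones used for linear schemes in \cite{LAS}. Its proof uses the collision estimate of Davoodi and Jafar \cite{DJ} and a choice of scale in the spirit of Falconer and Howroyd \cite{FH}. Conditionally independent resampling is a standard device for entropic sumset inequalities \cite{Tao}.

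Section~\ref{sec:model} gives the model and Section~\ref{sec:main} the results. Section~\ref{sec:outer} proves the outer bounds. Section~\ref{sec:inner} builds noiseless linear schemes, and Section~\ref{sec:gdof} carries them over to the Gaussian channel.

\section{Notation and Setup}\label{sec:model}
Transmitter $Tx_k$, $k\in\{1,2,3\}$, has a message $W_k$ for receiver $Rx_k$. The messages are independent and uniform, and $W=(W_1,W_2,W_3)$. Logarithms are to base 2.

\paragraph*{Subcarrier channel model}
On subcarrier $j\in\{1,\dots,M\}$ and in slot $t\in\{1,\dots,N\}$,
\begin{equation}\label{eq:channel}
y_{k,j}[t]=\sqrt{P}\,g_{kk,j}[t]\,x_{k,j}[t]+S_j[t]\sqrt{P^{\beta_j}}\sum_{i\ne k}g_{ki,j}[t]\,x_{i,j}[t]+z_{k,j}[t].
\end{equation}
Here $\beta_j>0$ is the interference exponent, the noises are i.i.d.\ $\mathcal{CN}(0,1)$, and $\frac1N\sum_t\E|x_{k,j}[t]|^2\le1$. The gains are i.i.d.\ over links, subcarriers and slots. Their law has a bounded density on $\C$ and a finite second moment, as in Rayleigh fading. Apart from the third cell, this fading is what distinguishes the model from that of \cite{MWD}.

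\paragraph*{Interference statistics}
The vectors $\mathbf S[t]=(S_1[t],\dots,S_M[t])\in\{0,1\}^M$ are i.i.d.\ over time and independent of the gains and noises. Their law is arbitrary, subject to $\Pr(S_j[t]=1)=p\in(0,1]$ for every $j$. A subcarrier is \emph{on} when its state is 1, and \emph{off} otherwise.

\paragraph*{Feedback}
In slot $t$, $Tx_k$ may use $W_k$, the outputs of $Rx_k$ before slot $t$, and all gains and states before slot $t$. Each receiver decodes from its own outputs and all gains and states.

\paragraph*{Rate requirements}
Rates are achievable if the error probabilities can be made to vanish as $N\to\infty$. The GDoF region is the closure of the set of limits $d_k=\lim_{P\to\infty}R_k(P)/\log P$ of achievable rates. We do not normalize by $M$.

\section{Main Results}\label{sec:main}
Define
\begin{equation}\label{eq:AB}
A=\sum_{j=1}^M(1-\beta_j)^+,\qquad
B=\sum_{j=1}^M\big(\min(1,\beta_j)+p(\beta_j-1)^+\big),\qquad
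r_k=\frac{d_k-A}{B}.
\end{equation}
Thus $A$ counts the signal levels that never disturb another receiver, and $A+B$ is the average number of levels that a receiver sees.

\begin{theorem}[outer bounds]\label{thm:outer}
For all $p$ and $\beta_1,\dots,\beta_M$, every point of the GDoF region satisfies, for all distinct $i,k,m$,
\begin{align}
r_i&\le1,\label{eq:ob1}\\
r_i+p\,r_k&\le1,\label{eq:ob2}\\
p(2+p)\,r_i+(1+p+p^2)(r_k+r_m)&\le2(1+p).\label{eq:ob3}
\end{align}
\end{theorem}
The proof gives the corresponding rate inequalities with an additive term $O(\log\log P)$. Bounds \eqref{eq:ob1} and \eqref{eq:ob2} have the same form as two-user bounds in \cite{MWD}. Bound \eqref{eq:ob3} is the new one.

\begin{theorem}[GDoF region]\label{thm:region}
Suppose that $\beta_j\le1$ for all $j$, or that $p=1$. Then the GDoF region is the set of all $(d_1,d_2,d_3)\ge0$ that satisfy \eqref{eq:ob1}--\eqref{eq:ob3}.
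\end{theorem}
In the coordinates $(r_1,r_2,r_3)$, the region is generated by the following points and their permutations:
\begin{itemize}
\item $V_1=(1,\;0,\;0)$;
\item $V_2=(1+p,\;1+p-p^2,\;1+p-p^2)\,/\,(1+2p+p^2-p^3)$;
\item $V_3=(2+p,\;2+p,\;2)\,/\,(2+3p+p^2)$;
\item $V_4=(2+2p,\;2+2p,\;2+2p)\,/\,(2+4p+3p^2)$.
\end{itemize}

\begin{corollary}[Shannon feedback]\label{cor:43}
The DoF region of the three-user single-antenna interference channel with Shannon feedback ($M=1$, $p=1$, $\beta_1=1$) is
\[
\{\,d\ge0:\ d_i+d_k\le1\text{ for }i\ne k,\quad d_1+d_2+d_3\le\tfrac43\,\}.
\]
For a general exponent $\beta$, the symmetric GDoF per user is $\max(1-\frac59\beta,\ \frac49\beta)$.
\end{corollary}

\begin{corollary}[price of the third cell]\label{cor:sym}
Under the hypothesis of Theorem~\ref{thm:region}, the symmetric GDoF per user is
\[
A+\frac{2+2p}{2+4p+3p^2}\,B,
\]
which is strictly below the two-cell value $A+B/(1+p)$ of \cite{MWD}. The region depends on the law of $\mathbf S$ only through $p$, and it is achieved by coding separately on each subcarrier.
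\end{corollary}
Both corollaries follow by substitution in Theorem~\ref{thm:region}. Separability comes from its proof in Section~\ref{sec:gdof}.

\section{Outer Bounds}\label{sec:outer}
We first recall a subset inequality and rewrite the channel in deterministic form. We then prove a lemma about a single interfered receiver, and derive the three bounds from it.

\subsection{Subset inequality}
Let $U_1,\dots,U_M$ be discrete, and let $\mathbf S$ be independent of $(U_1,\dots,U_M,V)$. The inequality of Madiman and Tetali \cite{MT}, with the weight $\Pr(\mathbf S=\mathbf s)/p$ on the support of $\mathbf s$, states that
\begin{equation}\label{eq:MT}
H\big((U_j)_{j:S_j=1}\,\big|\,\mathbf S,V\big)\ge p\,H(U_1,\dots,U_M\,|\,V).
\end{equation}

\subsection{A deterministic form of the channel}
With output feedback, the inputs can depend on arbitrarily fine digits of the noise. We remove this difficulty by producing the noise with a dithered quantizer of random width (see, e.g., \cite{HL}).

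A real Gaussian variable of variance $\frac12$ has the law of $\Delta U$. Here $U$ is uniform on $[-\frac12,\frac12]$, and $\Delta/\sqrt2$ is an independent chi variable with three degrees of freedom. Both $\E\Delta^2$ and $\E\log(1+1/\Delta)$ are finite. For each real coordinate of each output, draw an independent width $\Delta$ and an independent dither $F$, uniform on $[0,1]$. Map the noiseless value $v$ of that coordinate to
\[
\Delta\big(\mathrm{round}(v/\Delta+F)-F\big).
\]
Given $v$, $\Delta$ and the past, the error is uniform on $[-\Delta/2,\Delta/2]$. So this is exactly channel \eqref{eq:channel}, and every code has the same error probability on it.

Let $\Gamma[t]$ collect the gains, states, widths and dithers of slot $t$. Let $\Gamma[0]$ hold any randomness of the code, and let $\Gamma=(\Gamma[0],\dots,\Gamma[N])$. Given $\Gamma$, every signal is a function of $W$. \emph{From now on all entropies in this section are discrete and conditioned on $\Gamma$.} If an entropy involves only variables determined by $W$ and $\Gamma[0],\dots,\Gamma[t]$, the later $\Gamma[t']$ can be dropped from the conditioning.

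We will use the following \emph{counting rule}. Suppose that $(V,\Gamma)$ confines a complex number $v$ to a disc of radius $c\kappa$, where $\kappa\ge1$ and $\E\log(2+c)=O(1)$. Then the integer part of $v$ has entropy at most $2\E\log\kappa+O(1)$ given $V$. The same holds for an output whose noiseless value is $v$. This follows by counting the possible values.

In every application, $c$ is built by sums and products from the widths, the moduli of the gains, and the reciprocals of the moduli of the gains and of
\begin{equation}\label{eq:det}
D=g_{12}g_{23}g_{31}-g_{13}g_{21}g_{32}.
\end{equation}
The assumptions on the fading law give $\E\log(2+c)=O(1)$ for all such $c$.

\subsection{Additional notation}
Fix $P\ge4$ and a sequence of codes with vanishing error probability. We write $a\lesssim b$ if $a\le b+N(C\log\log P+\epsilon_N)$, where $\epsilon_N\to0$ and $C$ depends only on $M$, $p$, the $\beta_j$ and the fading law.
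\begin{itemize}
\item $\bar A=NA\log P$, $\ \bar B=NB\log P$ and $\rho_k=NR_k-\bar A$.
\item $\xi_{k,j}[t]=\sqrt{P^{\beta_j}}\,x_{k,j}[t]$ is the input at the resolution of the cross links, and $\hat\xi_{k,j}[t]$ is its integer part. An omitted index ranges over all its values. For example, $\hat\xi$ contains all rounded inputs.
\item $Y_k[t]$ is the vector of outputs of $Rx_k$ in slot $t$, and $Y_k$ is the whole sequence.
\item $T_k[t]=(W_k,Y_k[1],\dots,Y_k[t])$. Given $\Gamma$, it determines $\xi_k[1],\dots,\xi_k[t+1]$.
\item $I_k=H(Y_k|W_k)=\sum_tH(Y_k[t]\,|\,T_k[t-1])$.
\end{itemize}
An integer variable $K$ has entropy at most $\frac12\log(1+\E K^2)+O(1)$. Hence the power constraint and Jensen's inequality give $H(Y_k)\le\bar A+\bar B+O(N)$. By Fano's inequality,
\begin{equation}\label{eq:F1}
\rho_k+I_k\lesssim\bar B .
\end{equation}
Also, $\hat\xi$ confines each noiseless output on subcarrier $j$ to a disc of radius $c\,P^{(1-\beta_j)^+/2}$. The counting rule gives $H(Y_k|\hat\xi)\lesssim\bar A$, and so
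\begin{equation}\label{eq:F2}
H(W_k\,|\,\hat\xi)\lesssim\bar A .
\end{equation}

\subsection{What an interfered receiver learns}
Fix a receiver $k$. The inputs $\xi$ of its two interferers in one slot form a point $\eta=(\eta_1,\dots,\eta_M)$ with $\eta_j\in\C^2=\mathbb R^4$. For a \emph{scale} $\ell\in\mathbb Z_{\ge0}^M$, put $|\ell|=\sum_j\ell_j$. Partition the $j$th copy of $\mathbb R^4$ into dyadic cubes of side $2^{\ell_j}$, and let $Q_\ell(\eta)$ be the product cell that contains $\eta$.

The next lemma finds a scale with two properties. Below it, the interference fills every level of the receiver. Above it, the receiver can resolve the two interferers separately.

\begin{lemma}\label{lem:scale}
There are scales $L_k[t]$, each a function of $W$ and $\Gamma[0],\dots,\Gamma[t-1]$, with the following properties. Let $Q_k[t]$ consist of $L_k[t]$ and the cell of that scale which contains the interferers' inputs in slot $t$. Put
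\[
\lambda_k=2\sum_t\E|L_k[t]|,\qquad q_k=\sum_tH(Q_k[t]\,|\,T_k[t-1]).
\]
Then
\begin{align}
p(\lambda_k+q_k)&\lesssim I_k,\label{eq:La}\\
\sum_tH(Q_k[t]\,|\,T_k[t])&\lesssim(1-p)q_k,\label{eq:Lb}\\
H(L_k[1],\dots,L_k[N])&\lesssim0.\label{eq:Lc}
\end{align}
\end{lemma}
\begin{IEEEproof}
Fix $t$, and condition on $T_k[t-1]$ and $\Gamma[0],\dots,\Gamma[t-1]$. Then $\xi_k[t]$ is fixed, and $\eta$ has a finitely supported law $\mu$ and is independent of $\Gamma[t]$. Put $w(\ell)=\prod_j(1+\ell_j)^{-2}$, so that $\sum_\ell w(\ell)\le2^M$. Define
\[
\Phi(\eta)=\max_\ell\ \frac{4^{-|\ell|}\,\mu(Q_\ell(\eta))}{w(\ell)},
\]
and let $L=L_k[t]$ be the first maximizer in a fixed ordering. Since $\Phi(\eta)\ge\mu(\{\eta\})$, which is at least the reciprocal of the number of message triples, $L$ is bounded for each code.

\emph{Step 1: collisions.} Let $G$ denote the gains, widths and dithers of slot $t$. Let $\tilde Y(\eta)$ be the output that $Rx_k$ would see if all subcarriers were on. If $\tilde Y_j(\eta)=\tilde Y_j(\eta')$, then the inner product of $\eta_j-\eta'_j$ with the two cross gains has modulus at most the sum of two widths. The gains have a bounded density and $\E\Delta^2<\infty$. So this event has probability at most $C\min(1,\|\eta_j-\eta_j'\|_\infty^{-2})$. These events are independent across $j$.

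Let $\pi(\eta,G)=\mu\{\eta':\tilde Y(\eta')=\tilde Y(\eta)\}$. Let $Q^*_\ell(\eta)$ be the union of the $3^{4M}$ cells equal or adjacent to $Q_\ell(\eta)$. Assign to each $\eta'$ the least $\ell$ with $\|\eta_j-\eta'_j\|_\infty\le2^{\ell_j}$ for all $j$. This gives
\[
\E_G\,\pi(\eta,G)\le(4C)^M\sum_\ell4^{-|\ell|}\mu(Q^*_\ell(\eta)).
\]
For each $\ell$,
\[
\E_\eta\frac{\mu(Q_\ell^*(\eta))}{\mu(Q_\ell(\eta))}=\sum_{Q:\,\mu(Q)>0}\mu(Q^*)\le3^{4M}.
\]
By the definition of $\Phi$, therefore, $\E[\pi/\Phi]\le(4C)^M3^{4M}\sum_\ell w(\ell)=O(1)$. Jensen's inequality yields
\begin{equation}\label{eq:coll}
H(\tilde Y|G)=\E\log\frac1\pi\ \ge\ 2\E|L|+\E\log\frac1{\mu(Q_L(\eta))}-\E\log\frac1{w(L)}-O(1).
\end{equation}

\emph{Step 2: the cost of naming the cell.} The weights $2^{-M}w(\ell)\mu(Q)$ on pairs $(\ell,Q)$ have total mass at most one. So do the weights $2^{-M}w(\ell)$ on scales. Gibbs' inequality gives
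\begin{equation}\label{eq:gibbs}
H(L,Q_L(\eta))\le\E\log\frac1{\mu(Q_L(\eta))}+\E\log\frac1{w(L)}+M,\qquad H(L)\le\E\log\frac1{w(L)}+M.
\end{equation}
The second inequality also holds without conditioning on the past. Moreover, $\log(1/w(L))\le2M\log(1+|L|)$.

\emph{Step 3: summing over slots.} Put $s_k=\sum_tH(\tilde Y[t]\,|\,T_k[t-1])$. Average \eqref{eq:coll} and \eqref{eq:gibbs} over the past and sum over $t$. By concavity of the logarithm,
\[
\lambda_k+q_k\le s_k+4MN\log(1+\lambda_k/N)+O(N).
\]
The power constraint gives $s_k=O(N\log P)$, so $\lambda_k=O(N\log P)$ as well. Hence $\lambda_k+q_k\lesssim s_k$, and \eqref{eq:Lc} follows from \eqref{eq:gibbs}.

The actual output equals $\tilde Y_j[t]$ on the subcarriers that are on. On the others it is determined by $T_k[t-1]$. Thus \eqref{eq:MT} gives $I_k\ge ps_k$, which proves \eqref{eq:La}.

Finally, $L_k[t]$ is independent of $\mathbf S[t]$, so the counting rule gives
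\[
\sum_tH(Y_k[t]\,|\,T_k[t-1],Q_k[t])\le p\lambda_k+O(N).
\]
Consequently $\sum_tI(Q_k[t];Y_k[t]\,|\,T_k[t-1])\ge I_k-p\lambda_k-O(N)\gtrsim pq_k$. This is \eqref{eq:Lb}.
\end{IEEEproof}

\subsection{Proof of outer bounds \eqref{eq:ob1} and \eqref{eq:ob2}}
Bound \eqref{eq:ob1} follows from \eqref{eq:F1} and $I_k\ge0$.

For \eqref{eq:ob2}, note that $T_2[t-1]$ and $T_3[t-1]$ determine $\xi_2[t]$ and $\xi_3[t]$. Together with $\hat\xi_1[t]$, they determine $Y_2[t]$ and $Y_3[t]$ up to $O(1)$ bits. By \eqref{eq:F2} and the chain rule,
\begin{equation}\label{eq:fresh}
\rho_1\lesssim H(\hat\xi,Y_2,Y_3\,|\,W_2,W_3)\lesssim\sum_tH(\hat\xi_1[t]\,|\,T_2[t-1],T_3[t-1]).
\end{equation}
Given $Q_2[t]$, the vector $\hat\xi_1[t]$ takes at most $4^{|L_2[t]|}$ values. Hence $\rho_1\lesssim q_2+\lambda_2$. With \eqref{eq:La} and \eqref{eq:F1}, we get $\rho_2+p\rho_1\lesssim\bar B$. Divide by $\bar B$, let $N\to\infty$, and then let $P\to\infty$. The other pairs follow by symmetry.

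\subsection{Proof of outer bound \eqref{eq:ob3}}
We treat $i=1$. With coordinatewise minimum and maximum, put
\[
\lambda_\wedge=2\sum_t\E\big|\min(L_2[t],L_3[t])\big|,\qquad
\lambda_\vee=2\sum_t\E\big|\max(L_2[t],L_3[t])\big|=\lambda_2+\lambda_3-\lambda_\wedge .
\]
For $k=2,3$, let $\Theta_k$ consist of $T_k[N]$, all the cells $Q_k[t]$, and all the scales $L_2[t]$ and $L_3[t]$. Let $X$ consist of the rounded inputs $\hat\xi_{1,j}[t],\hat\xi_{2,j}[t],\hat\xi_{3,j}[t]$ for those $(j,t)$ with $S_j[t]=1$.

\subsubsection{Four estimates}
First, describe $\hat\xi_1[t]$ in \eqref{eq:fresh} by $Q_2[t]$, $Q_3[t]$, and its position in the smaller of the two squares on each subcarrier. This gives
\begin{equation}\label{eq:E1}
\rho_1\lesssim q_2+q_3+\lambda_\wedge .
\end{equation}

Second, \eqref{eq:Lb} and \eqref{eq:Lc} give $H(\Theta_k)\lesssim NR_k+I_k+(1-p)q_k$. Since $\Theta_k$ is a function of $W$,
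\begin{equation}\label{eq:E2}
H(W|\Theta_2)+H(W|\Theta_3)\gtrsim4\bar A+2\rho_1+\rho_2+\rho_3-I_2-I_3-(1-p)(q_2+q_3).
\end{equation}

Third, $(\Theta_2,\Theta_3)$ determines $W_2$, $W_3$, $\xi_2$ and $\xi_3$. When subcarrier $j$ is on, $Y_2$ then gives $\hat\xi_{1,j}[t]$ up to $O(1)$ bits. When it is off, $\xi_{1,j}[t]$ lies in a known square of side $2^{\min(L_{2,j}[t],L_{3,j}[t])}$. The scales are independent of $\mathbf S[t]$, so $H(\hat\xi|\Theta_2,\Theta_3)\lesssim(1-p)\lambda_\wedge$. By \eqref{eq:F2},
\begin{equation}\label{eq:E3}
H(W\,|\,\Theta_2,\Theta_3)\lesssim\bar A+(1-p)\lambda_\wedge .
\end{equation}

Fourth, let $X[t]$ be the part of $X$ from slot $t$. Apply \eqref{eq:MT} in each slot, and then enlarge the conditioning:
\[
H(X|W_1)\ge p\sum_tH\big(\hat\xi[t]\,\big|\,W_1,X[1],\dots,X[t-1]\big)\ge p\,H(\hat\xi|W_1)\gtrsim p(\rho_2+\rho_3).
\]
The last step uses \eqref{eq:F2} for users 2 and 3. Therefore
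\begin{equation}\label{eq:E4}
H(W\,|\,W_1,X)\lesssim2\bar A+(1-p)(\rho_2+\rho_3).
\end{equation}

\subsubsection{Resampling the messages}
Keep $\Gamma$ fixed. Given $W$, draw $W'$ uniformly among the message triples that have the same $\Theta_2$ as $W$. Given $(W,W')$, draw $W''$ uniformly among the triples that have the same $\Theta_3$ as $W'$. Primes on signals indicate the triple that produces them.

Each of $(W',\Gamma)$ and $(W'',\Gamma)$ has the same law as $(W,\Gamma)$, and
\[
H(W',W''|W)=H(W|\Theta_2)+H(W|\Theta_3).
\]
The pair $(W,W'')$ reveals both $\Theta_2'$ and $\Theta_3'$, so $H(W'|W,W'')\le H(W|\Theta_2,\Theta_3)$. Hence
\begin{equation}\label{eq:walk}
H(W|\Theta_2)+H(W|\Theta_3)\le H(W|\Theta_2,\Theta_3)+H(W''|W).
\end{equation}
We bound the last term by describing $W''$ through what $Rx_1$ would observe:
\begin{equation}\label{eq:four}
H(W''|W)\le H(Y_1''|W)+H(W_1''|Y_1'')+H(X''|W,W_1'',Y_1'')+H(W''|W_1'',X'').
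\end{equation}

\emph{First term.} The three triples have the same scales. On subcarrier $j$ in slot $t$, passing from $W$ to $W'$ leaves $\xi_2$ unchanged and keeps $(\xi_1,\xi_3)$ in one cube of side $2^{L_{2,j}[t]}$. Passing from $W'$ to $W''$ leaves $\xi_3$ unchanged and keeps $(\xi_1,\xi_2)$ in one cube of side $2^{L_{3,j}[t]}$. So the noiseless output of $Rx_1$ moves by at most
\[
c\,P^{(1-\beta_j)^+/2}\,2^{\max(L_{2,j}[t],L_{3,j}[t])}.
\]
The counting rule gives $H(Y_1''|W)\lesssim\bar A+\lambda_\vee$.

\emph{Second term.} This is $\lesssim0$ by Fano's inequality.

\emph{Third term.} Fix $(j,t)$ with $S_j[t]=1$. Write $e=\xi'-\xi$ and $f=\xi''-\xi'$ for the two changes of the input vector in $\C^3$. Then $e_2=0$ and $f_3=0$. We also know four linear forms in the remaining unknowns $(e_1,e_3,f_1,f_2)$:
\begin{itemize}
\item $g_{21}e_1+g_{23}e_3$ is zero up to the quantizer widths, because $Y_2'=Y_2$.
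\item $g_{31}f_1+g_{32}f_2$ is zero up to the quantizer widths, because $Y_3''=Y_3'$.
\item $e_1+f_1$ is known exactly, because $(W_1'',Y_1'')$ determines $\xi_1''$.
\item $g_{13}e_3+g_{12}f_2$ is known up to the quantizer widths. It is obtained from $Y_1''-Y_1$ by removing the known direct contribution.
\end{itemize}
The determinant of these four forms is $\pm D$, with $D$ as in \eqref{eq:det}. By Cramer's rule, each coordinate of $\xi''=\xi+e+f$ is confined to a disc of radius $c$. The counting rule shows that the third term is $O(N)$.

\emph{Fourth term.} This equals $H(W|W_1,X)$, which is bounded in \eqref{eq:E4}.

\subsubsection{Combining the estimates}
Substitute \eqref{eq:E2}, \eqref{eq:E3} and the four bounds for \eqref{eq:four} into \eqref{eq:walk}. The terms $\bar A$ cancel, leaving
\[
2\rho_1+p(\rho_2+\rho_3)\lesssim I_2+I_3+(1-p)(q_2+q_3)+\lambda_2+\lambda_3-p\lambda_\wedge .
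\]
Add $p$ times \eqref{eq:E1}, and then use \eqref{eq:La} and \eqref{eq:F1}:
\begin{align*}
(2+p)\rho_1+p(\rho_2+\rho_3)&\lesssim I_2+I_3+(\lambda_2+q_2)+(\lambda_3+q_3)\\
&\lesssim\Big(1+\frac1p\Big)(I_2+I_3)\ \lesssim\ \Big(1+\frac1p\Big)(2\bar B-\rho_2-\rho_3).
\end{align*}
Multiplying by $p$ gives
\[
p(2+p)\rho_1+(1+p+p^2)(\rho_2+\rho_3)\lesssim2(1+p)\bar B .
\]
Divide by $\bar B$, let $N\to\infty$, and then let $P\to\infty$. This proves \eqref{eq:ob3} and completes the proof of Theorem~\ref{thm:outer}.

\section{Inner Bounds: Noiseless Linear Setup}\label{sec:inner}
In this section we work on one subcarrier and ignore noise. Receiver $k$ observes
\begin{equation}\label{eq:lin}
y_k=\theta_D\,g_{kk}x_k+\theta_I\,S\,v_k,\qquad v_k=\sum_{i\ne k}g_{ki}x_i .
\end{equation}
The pair $(\theta_D,\theta_I)$ is $(1,0)$, $(1,1)$ or $(0,1)$. These are the high-SNR limits for $\beta<1$, $\beta=1$ and $\beta>1$. The last pair is used only with $p=1$. In all three cases $Tx_k$ learns $Sv_k$ after each slot.

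In a \emph{linear scheme}, $x_k[t]$ is a linear combination of the information symbols of user $k$ and the earlier values of $Sv_k$. The coefficients may depend on past gains and states, and on random vectors revealed to all nodes in advance. All signals are then linear forms in the information symbols.

Let $\mathcal T_k$ be the span of the symbols of user $k$ and of all the forms $S[t]v_k[t]$. It contains every $x_k[t]$ and every $y_k[t]$. The scheme \emph{succeeds} if, for each $k$, the forms $y_k[t]$ span $\mathcal T_k$. So we ask each receiver to recover its interference as well as its symbols. Section~\ref{sec:gdof} uses this to decode an additional weak layer.

\begin{lemma}\label{lem:linear}
Let $r$ be one of $V_1,\dots,V_4$, and let $\epsilon>0$. There is a linear scheme of some length $n$ that carries at least $n(r_k-\epsilon)$ symbols of user $k$, for each $k$, and succeeds with probability at least $1-\epsilon$.
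\end{lemma}
The point $V_1$ is treated in Appendix~A. The other three points use the scheme below.

\subsection{Pair symbols}
After a slot that is on, $Tx_i$ and $Tx_k$ both know the symbol $\sigma_{ik}$ of \eqref{eq:pair}. As forms in $(x_i,v_i)$, the pair $(y_i,\sigma_{ik})$ has determinant $\theta_Dg_{ii}g_{km}-\theta_Ig_{im}g_{ki}$. This is almost surely nonzero in all three cases. Hence
\begin{equation}\label{eq:resolve}
(y_i,\sigma_{ik})\text{ determines }(x_i,v_i).
\end{equation}
All nonvanishing statements below also hold almost surely.

\subsection{A three-phase scheme}
\paragraph*{Phase 1}
Every transmitter sends a fresh symbol in every slot. Symbols sent in off slots are decoded at once. Suppose that $n_0$ slots are on, and collect their pair symbols into vectors $\mathbf u_{12},\mathbf u_{13},\mathbf u_{23}\in\C^{n_0}$. Both $Tx_i$ and $Tx_k$ know $\mathbf u_{ik}$.

By \eqref{eq:resolve}, either $\mathbf u_{12}$ or $\mathbf u_{13}$ would resolve phase 1 for $Rx_1$. Modulo the phase 1 outputs of $Rx_1$, these two vectors differ by an invertible diagonal matrix. Thus $Rx_1$ has $n_0$ unknowns, and linear equations in either vector count towards them. The same holds at the other receivers.

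\paragraph*{Phase 2}
A \emph{new combination} of $\mathbf u_{ik}$ means $\mathbf c^{\mathsf T}\mathbf u_{ik}$, where $\mathbf c$ is an independent standard complex Gaussian vector. There are three types of slots. A slot that is on creates one or two \emph{common symbols}, known to all three transmitters. We count equations assuming that the receivers get the common symbols, as they will in phase 3. Each type is described for one labeling of the users.

\emph{Type $\mathsf a_1$.} $Tx_1$ sends a fresh symbol. $Tx_2$ sends a new combination of $\mathbf u_{12}$, and $Tx_3$ sends a new combination of $\mathbf u_{13}$.

If the slot is off, each receiver gets its own transmitter's signal. If it is on, the common symbol is the pair symbol of this slot,
\[
o=\sigma_{23}=g_{21}g_{31}x_1+g_{21}g_{32}x_2+g_{31}g_{23}x_3 .
\]
$Tx_2$ and $Tx_3$ know it by \eqref{eq:pair}, and $Tx_1$ knows all three inputs. By \eqref{eq:resolve}, $Rx_2$ recovers $(x_2,v_2)$ and $Rx_3$ recovers $(x_3,v_3)$. So each of them gains one equation in either state.

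In an on slot, $Rx_1$ forms $g_{21}g_{31}y_1-\theta_Dg_{11}o$. This is a combination of $x_2$ and $x_3$ in which $x_2$ has the nonzero coefficient $g_{21}(\theta_Ig_{31}g_{12}-\theta_Dg_{11}g_{32})$. So $Rx_1$ gains one equation. Once it has resolved phase 1, it knows $x_2$ and $x_3$, and it gets $x_1$ from $o$.

\emph{Type $\mathsf b_{12}$.} $Tx_1$ and $Tx_2$ each send a new combination of $\mathbf u_{12}$, and $Tx_3$ is silent. If the slot is off, $Rx_1$ and $Rx_2$ gain one equation each.

If it is on, the common symbol is $o=v_3=g_{31}x_1+g_{32}x_2$. The pair $(y_1,o)$ determines $(x_1,x_2)$, since $\theta_Dg_{11}g_{32}\ne\theta_Ig_{12}g_{31}$. Similarly $(y_2,o)$ determines $(x_1,x_2)$. So $Rx_1$ and $Rx_2$ gain two equations each.

\emph{Type $\mathsf c_1$.} $Tx_1$ sends $h+h'$. Here $h$ and $x_2$ are new combinations of $\mathbf u_{12}$, while $h'$ and $x_3$ are new combinations of $\mathbf u_{13}$. If the slot is off, every receiver gains one equation.

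If it is on, the common symbols are
\[
o=g_{31}h+g_{32}x_2=v_3-g_{31}h',\qquad o'=g_{21}h'+g_{23}x_3=v_2-g_{21}h .
\]
Each transmitter can evaluate one of the two expressions for each symbol. $Rx_2$ has $y_2-\theta_Io'=\theta_Ig_{21}h+\theta_Dg_{22}x_2$ and $o$, which determine $(h,x_2)$. So $Rx_2$ gains two equations, and likewise $Rx_3$ gains two. $Rx_1$ has $o$, $o'$ and $y_1$. These are three independent forms in $(h,x_2,h',x_3)$, because $\theta_Dg_{11}g_{32}\ne\theta_Ig_{12}g_{31}$. So $Rx_1$ gains three equations.

\paragraph*{Phase 3}
The common symbols are sent one per slot, by all transmitters together. $Rx_k$ receives each of them multiplied by the nonzero number $\theta_Dg_{kk}+\theta_IS\sum_{i\ne k}g_{ki}$.

\paragraph*{Decoding}
Condition on all gains and states, and fix a receiver. Its equations from a phase 2 slot are linearly independent mixtures of the new combinations drawn for that slot. The mixing coefficients depend only on the gains. Modulo the phase 1 outputs, each new combination involved is a form in the $n_0$ unknowns with an independent nondegenerate Gaussian coefficient vector.

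Hence the coefficient vectors of all these equations have a joint density. If there are at least $n_0$ of them, they almost surely determine the unknowns. The receiver then knows its two vectors $\mathbf u$ and all common symbols. The descriptions above show that it can then recover its own symbols and its interference in every slot. So its outputs span $\mathcal T_k$.

\subsection{Achieving $V_2$, $V_3$ and $V_4$}
The following table gives the expected contribution of one slot of each kind. The time includes the phase 3 slots that it generates. An on slot in phase 1 is counted as $-1$ equation.
\begin{center}
\begin{tabular}{c|c|c|c}
slot & time & fresh symbols & equations at $(Rx_1,Rx_2,Rx_3)$\\\hline
phase 1 & $1$ & $(1,1,1)$ & $(-p,\,-p,\,-p)$\\
$\mathsf a_1$ & $1+p$ & $(1,0,0)$ & $(p,\,1,\,1)$\\
$\mathsf b_{12}$ & $1+p$ & $(0,0,0)$ & $(1+p,\,1+p,\,0)$\\
$\mathsf c_1$ & $1+2p$ & $(0,0,0)$ & $(1+2p,\,1+p,\,1+p)$
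\end{tabular}
\end{center}
We use the slots in the following proportions.
\begin{center}
\begin{tabular}{c|c|l|c}
point & phase 1 & phase 2 & total time\\\hline
$V_2$ & $1+p-p^2$ & $p^2$ of $\mathsf a_1$;\quad $p(1-p)$ of $\mathsf c_1$ & $1+2p+p^2-p^3$\\
$V_3$ & $2$ & $p$ each of $\mathsf a_1,\mathsf a_2$;\quad $p(1-p)/(1+p)$ of $\mathsf b_{12}$ & $2+3p+p^2$\\
$V_4$ & $2+p$ & $p$ each of $\mathsf a_1,\mathsf a_2,\mathsf a_3$ & $2+4p+3p^2$
\end{tabular}
\end{center}
In each row, the expected number of equations equals the expected number of unknowns at every receiver:
\begin{align*}
V_2:&\quad p^3+p(1-p)(1+2p)\;=\;p^2+p(1-p)(1+p)\;=\;p(1+p-p^2),\\
V_3:&\quad p^2+p+p(1-p)\;=\;p+p\;=\;2p,\\
V_4:&\quad p^2+p+p\;=\;p(2+p).
\end{align*}
The numbers of fresh symbols are the numerators of the points listed in Section~\ref{sec:main}, and the total times are their denominators.

Scale a row by a large factor and round to integers. Shorten phase 1 by a small fraction, and give phase 3 a fixed length slightly above its mean. By the law of large numbers, with probability at least $1-\epsilon$ every receiver has enough equations and all common symbols fit into phase 3. This proves Lemma~\ref{lem:linear} for $V_2$, $V_3$ and $V_4$.

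\subsection{Toy example revisited}
At $p=1$, the row for $V_2$ consists of one phase 1 slot, one slot of type $\mathsf a_1$ and one phase 3 slot. This is the example of Section~\ref{sec:intro}, and $V_2=(\frac23,\frac13,\frac13)$. The points $V_3$ and $V_4$ are then averages of permutations of $V_2$. Types $\mathsf b$ and $\mathsf c$ are needed only when the interference is bursty.

\section{GDoF: Gaussian Setup}\label{sec:gdof}
We now restore the noise. When $\beta<1$, we also add a layer that reaches the other receivers at the noise level.

\begin{lemma}\label{lem:noise}
Consider one subcarrier with exponent $\beta$, and the corresponding pair $(\theta_D,\theta_I)$ in \eqref{eq:lin}. Suppose that a linear scheme of length $n$ carries $n_k$ symbols of user $k$ and succeeds with probability at least $1-\epsilon$. Then the GDoF
\[
d_k=(1-2\epsilon)\big((1-\beta)^++\beta n_k/n\big),\qquad k=1,2,3,
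\]
are achievable on that subcarrier.
\end{lemma}
\begin{IEEEproof}
Put $\delta=P^{-\beta/2}$, and let $K$ be a large constant to be chosen. The information symbols are taken from a square grid of spacing $K\delta$ in the unit square. If $\beta<1$, each user also has one \emph{private} symbol per slot, taken from a grid of spacing $KP^{-1/2}$ in $[0,\delta/2]^2$. The data of user $k$ in one block therefore range over a set $\mathcal V_k$ with
\[
\log|\mathcal V_k|=\big(\beta n_k+(1-\beta)^+n\big)\log P-O(1).
\]

\emph{Encoding.} After each slot, $Tx_k$ removes its own contribution from the output that is fed back. This gives $Sv_k$ with an error of $\delta$ times the noise. It evaluates the linear scheme with these estimates, rounds the result to the grid $\delta\,\mathbb Z[\sqrt{-1}]$, and adds the private symbol. It sends zero instead if the modulus would exceed a constant $K_0$. Dividing all inputs by $K_0$ meets the power constraint. This is the same as multiplying the noise by $K_0$, so it affects only constants.

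\emph{A good event.} Dividing the output by $\sqrt{P^{\max(1,\beta)}}$ gives \eqref{eq:lin}, with additive noise of order at most $\delta$ and with coefficients that tend to $(\theta_D,\theta_I)$ as $P\to\infty$. For all values of these coefficients, the noiseless forms $y_k[t]$ lie in $\mathcal T_k$. If they span $\mathcal T_k$ in the limit, they also span it nearby, with locally bounded decoding coefficients.

We can therefore choose an event of probability at least $1-2\epsilon$, independent of the data and of $K$, on which the following hold for all large $P$. The scheme succeeds. The gains, the reciprocals of the direct gains, the noises, and all encoding and decoding coefficients are bounded by constants. We choose $K_0$ above the resulting bound on the noiseless inputs, and choose the bound on the noise afterwards.

\emph{Decoding.} On this event, induction over the $n$ slots shows that every input is within $O(\delta)$ of its value in the noiseless scheme. In particular no input is replaced by zero. The implied constants do not depend on $P$ or $K$. So $Rx_k$ recovers its information symbols, and every $Sv_k$, to within $O(\delta)$.

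If $\beta<1$, it then subtracts the estimated interference from its output. The residual error is $O(\sqrt{P^\beta}\,\delta)=O(1)$, so it obtains each $x_k$ to within $O(P^{-1/2})$. Reduction modulo the grid of spacing $\delta$ gives the private symbol to the same accuracy. For $K$ large enough, all symbols are decoded exactly.

\emph{Outer code.} Repeat the block with independent uniform data. Each user sees a memoryless channel from $\mathcal V_k$ to its decision, with error probability at most $2\epsilon$. By Fano's inequality its mutual information is at least $(1-2\epsilon)\log|\mathcal V_k|-1$. Independent random outer codes achieve these rates simultaneously.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:region}]
The converse is Theorem~\ref{thm:outer}. Under either hypothesis of the theorem, $B=\sum_j\beta_j$.

Let $r$ be one of $V_1,\dots,V_4$. The state sequence of each single subcarrier is i.i.d.\ Bernoulli($p$), whatever the joint law. By Lemmas~\ref{lem:linear} and~\ref{lem:noise} with $\epsilon\to0$, subcarrier $j$ supports the GDoF $(1-\beta_j)^++\beta_jr_k$ for $k=1,2,3$. Using independent codes on the subcarriers gives $d_k=A+Br_k$.

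By Appendix~B, every $r$ that satisfies \eqref{eq:ob1}--\eqref{eq:ob3} is dominated by a convex combination of permutations of $V_1,\dots,V_4$. Time sharing completes the proof.
\end{IEEEproof}

\appendix
\subsection{Achievability of corner point $V_1$}
$Tx_1$ sends fresh symbols $a_1,\dots,a_{n-1}$ and then $a_n=0$. Put $b_t=S[t]a_t$ and $b_0=0$. In slot $t$, both $Tx_2$ and $Tx_3$ send $b_{t-1}$. They can do so by induction: in an on slot, $v_2[t]=g_{21}a_t+g_{23}b_{t-1}$ reveals $a_t$ to $Tx_2$, and similarly for $Tx_3$. The outputs are
\begin{align*}
y_1[t]&=\theta_Dg_{11}a_t+\theta_IS[t](g_{12}+g_{13})b_{t-1},\\
y_2[t]&=(\theta_Dg_{22}+\theta_IS[t]g_{23})b_{t-1}+\theta_Ig_{21}b_t,
\end{align*}
and $y_3[t]$ is analogous to $y_2[t]$.

If $\theta_D=1$, then $Rx_1$ solves for the $a_t$ in increasing order of $t$. If $\theta_D=0$, then $p=1$, and $y_1[t+1]$ gives $a_t$. Receivers 2 and 3 solve for the $b_t$ in decreasing order, starting from $b_n=0$. The $a_t$ span $\mathcal T_1$, and the span of the $b_t$ contains $\mathcal T_2$ and $\mathcal T_3$. So the scheme succeeds almost surely, and it carries $n-1$ symbols in $n$ slots.

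\subsection{The corner points generate the region}
Let $r$ satisfy \eqref{eq:ob1}--\eqref{eq:ob3}. By symmetry, assume $r_1\ge r_2\ge r_3$.

Suppose first that $r_3<0$. By \eqref{eq:ob1} and \eqref{eq:ob2}, the point $(r_1^+,r_2^+,0)$ lies in the convex hull of $0$, $V_1$ and $(\frac1{1+p},\frac1{1+p},0)$. The last of these is dominated by $V_3$.

Now suppose that $r_3\ge0$. Put $x=r_1-r_2$, $y=r_2-r_3$, $z=r_3$ and $\kappa=1+p+p^2$. Bound \eqref{eq:ob2} with $(i,k)=(1,2)$ and bound \eqref{eq:ob3} with $i=3$ read
\[
x+(1+p)(y+z)\le1,\qquad \kappa x+2\kappa y+(2+4p+3p^2)z\le2+2p,
\]
with $x,y,z\ge0$. A vertex of this polytope has at most two nonzero coordinates.

The vertices with one nonzero coordinate are $x=1$, $y=1/(1+p)$ and $z=(2+2p)/(2+4p+3p^2)$. They correspond to $V_1$, $(\frac1{1+p},\frac1{1+p},0)$ and $V_4$.

At a vertex with two nonzero coordinates, both inequalities are tight. This is impossible when $z=0$, since the first inequality then gives $\kappa(x+2y)\le2\kappa/(1+p)<2+2p$. When $y=0$, the two equations have the unique solution $V_2$. When $x=0$, they have the unique solution $V_3$.

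\end{document}
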